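\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{\hfill $\diamond$ \vspace{5mm}}
\newcommand\PP{\mathbf{P}}
\newcommand\C{\mathbf{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\G{\Gamma}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\p{\partial}
\newcommand\pf{\noindent{\bf Proof.} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Maximal Intersection of Two Curves in $\PP^4$ and $\PP^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $C_1$ and $C_2$ be distinct reduced, irreducible, non-degenerate curves
in the complex projective space $\PP^n$, $n\geq 3$, of degrees
$d_1\geq d_2\geq n$. They may be singular. Write $M_n(d_1,d_2)$ for the
largest number of points that two such curves can have in common.

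For space curves this number was found in 1986 by Diaz ([D]) and,
independently, by Giuffrida ([G]):

\begin{theorem}[Diaz, Giuffrida]
$M_3(d_1,d_2)=(d_1-1)(d_2-1)+1$, and this value is attained on a smooth
quadric surface.
\end{theorem}

Hartshorne and Mir\'o-Roig ([HM]) later studied the same question for
arithmetically Cohen-Macaulay curves in $\PP^3$.

In $\PP^n$ the natural substitute for the quadric is a surface of minimal
degree $n-1$. Let $m=\lfloor n/2\rfloor$, and put
$$\al(d)=\begin{cases}\lfloor d/m\rfloor & \text{if $n$ is even,}\\
\lfloor (d-1)/m\rfloor & \text{if $n$ is odd,}\end{cases}$$
$$B_n(d_1,d_2)=\max\{\,d_2+\al(d_2)(d_1-n+1),\ \ d_1+\al(d_1)(d_2-n+1)\,\}.$$
We will see that $B_n$ is the maximum for pairs of curves on such a surface.
For $n=4$ it reads
$$B_4(d_1,d_2)=\begin{cases}
(d_1-1)d_2/2 & \text{if $d_2$ is even,}\\
d_1(d_2-1)/2 & \text{if $d_2$ is odd and $d_1$ is even,}\\
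(d_1-1)(d_2-1)/2+1 & \text{if both are odd.}\end{cases}$$

Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond
([CFF]) determined the maximum on cubic surfaces in $\PP^4$, and conjectured
that it bounds the intersection of any two curves, that is, that $M_4=B_4$.
They proved this in many cases, for instance when one of the curves is
arithmetically Cohen-Macaulay. Our main result proves their conjecture in all
degrees, and solves the problem in $\PP^5$ as well:

\begin{theorem}[The Intersection Theorem]\label{main}
If $n\leq 5$, then $M_n(d_1,d_2)=B_n(d_1,d_2)$ for all $d_1\geq d_2\geq n$.
More generally, for every $n\geq 3$,
$$0\ \leq\ M_n(d_1,d_2)-B_n(d_1,d_2)\ \leq\
\max\Big\{0,\ (\al(d_2)-1)\Big(d_2-1-\frac{n\,\al(d_2)}{2}\Big)\Big\}.$$
\end{theorem}

The right hand side does not depend on $d_1$, and for each $n$ it vanishes for
infinitely many $d_2$. The first assertion does not extend to $\PP^6$, where
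two curves of degree $8$ can meet in $15$ points although $B_6(8,8)=14$.

Section 1 contains the proof of the Intersection Theorem. We bound the Hilbert
function of a general hyperplane section of $C_1\cup C_2$ from below, in the
manner of Eisenbud and Harris ([H]), and so produce many hypersurfaces which
contain $C_2$ but not $C_1$. The section need not be in uniform position, so
the usual statements do not apply, and we prove what we need. The exceptional
case, in which the section lies on a rational normal curve, is handled by
differentiating with respect to the hyperplane, a method of Strano ([S], see
also [C]). In Section 2 we locate the extremal pairs in $\PP^4$, list further
cases in which $M_n=B_n$, and give examples with $M_n>B_n$.

\section{Proof of the Intersection Theorem}

Throughout, $C=C_1\cup C_2$ and $d=d_1+d_2$. We write $I$ for the number of
points of $C_1\cap C_2$, $\al_k$ for $\al(d_k)$, and $h_X$ for the Hilbert
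function of $X$. A {\bf minimal surface} will mean an irreducible,
non-degenerate surface of degree $n-1$ in $\PP^n$.

\subsection{Curves on a minimal surface}

We begin with the curves which will turn out to be extremal. For $n=4$ the
following computation is in [CFF].

\begin{proposition}\label{scroll}
If $C$ lies on a minimal surface, then $I\leq B_n(d_1,d_2)$. Equality is
attained for all $d_1\geq d_2\geq n$.
\end{proposition}

\pf
Put
$$\phi(a_1,a_2)=a_1d_2+a_2d_1-(n-1)a_1a_2,$$
so that $B_n=\max\{\phi(1,\al_2),\phi(\al_1,1)\}$. As $d_k\geq n$, we have
$\al_k\geq 2$. Also $d_k\leq m\al_k+m-1$ if $n=2m$, and $d_k\leq m\al_k+m$ if
$n=2m+1$. In both cases
\begin{equation}\label{alpha}
d_k\leq (n-1)\al_k .
\end{equation}
Hence $\phi(\al_1,\al_2)\leq\phi(1,\al_2)$, and also
$\phi(1,1)\leq\phi(1,\al_2)$ because $d_1>n-1$. Since $\phi$ is affine in each
variable,
\begin{equation}\label{box}
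\phi(a_1,a_2)\leq B_n\quad\text{whenever } 1\leq a_k\leq\al_k\ \ (k=1,2).
\end{equation}

By del Pezzo's theorem ([EH]), a minimal surface is a rational normal scroll,
possibly a cone, or the Veronese surface in $\PP^5$. On the Veronese surface
both degrees are even, and
$$I\leq \frac{d_1d_2}{4}\leq\frac{d_1d_2}{4}+\frac{(d_1-4)(d_2-4)}{4}
=\phi(1,\al_2).$$

A scroll is the image of $\tilde S=\PP(\OO_{\PP^1}(r)\oplus\OO_{\PP^1}(s))$,
where $0\leq r\leq s$ and $r+s=n-1$. Let $H$ be the hyperplane class and $F$ a
ruling, so that $H^2=n-1$, $H\cdot F=1$ and $F^2=0$. There is a section
$E\equiv H-sF$, whose image spans a $\PP^r$. The map $\tilde S\to\PP^n$ is an
embedding if $r>0$. If $r=0$, it contracts $E$ to the vertex and is injective
elsewhere.

Let $\tilde C_k$ be the strict transform of $C_k$, and let
$a_k=\tilde C_k\cdot F\geq 1$. Then
$$\tilde C_1\cdot\tilde C_2=\phi(a_1,a_2),\qquad
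\tilde C_k\cdot E=d_k-sa_k\geq 0 .$$
If $n=2m$, then $s\geq m$, so $d_k\geq ma_k$. If $n=2m+1$ and $r<s$, then
$s\geq m+1$, so $d_k\geq ma_k+1$. If $r=s=m$, then $E$ belongs to the second
ruling of $\PP^1\times\PP^1$ and $\tilde C_k$ does not, so
$\tilde C_k\cdot E\geq1$ and again $d_k\geq ma_k+1$. Thus $a_k\leq\al_k$ in
all cases.

Now (\ref{box}) gives $I\leq B_n$, unless $r=0$ and both curves pass through
the vertex. In that case $d_k-(n-1)a_k=\tilde C_k\cdot E\geq 1$ for $k=1,2$.
So $a_2<\al_2$ by (\ref{alpha}), and
$$I\leq\phi(a_1,a_2)+1\leq\phi(a_1,a_2+1)\leq B_n .$$

For equality, take $s=m$ and $r=n-1-m\geq1$. The class $G=H-rF$ is base point
free, with $G\cdot H=m$, $G\cdot F=1$ and $G^2=s-r$. The system
$|\al_2G+(d_2-m\al_2)F|$ is base point free with positive self-intersection,
so its general member $C_2$ is smooth and irreducible, of degree $d_2$. It is
non-degenerate, because $C_2\cdot F>H\cdot F$. A general member $C_1$ of the
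very ample system $|H+(d_1-n+1)F|$ is irreducible of degree $d_1>n-1$, hence
non-degenerate, and it meets $C_2$ transversally in $\phi(1,\al_2)$ points.
Exchanging the indices gives $\phi(\al_1,1)$.
\qed

It remains to treat curves $C$ which lie on no minimal surface. In section 1.2
we show that the Hilbert function of their general hyperplane section grows
quickly, and in section 1.3 we turn this into a bound on $I$.

\subsection{The hyperplane section of the union}

Let $H$ be a general hyperplane, $\G_k=C_k\cap H$ and $\G=\G_1\cup\G_2$. The
{\bf type} of a subset $\Delta\subseteq\G$ is the pair
$(|\Delta\cap\G_1|,|\Delta\cap\G_2|)$. A rational normal curve in $H$ has
degree $n-1$, and is determined by any $n+2$ of its points.

\begin{lemma}\label{symmetry}
{\rm (a)} The set $\G$ is in linear general position in $H$, that is, any $n$
of its points are linearly independent.

{\rm (b)} If a rational normal curve $R\subset H$ contains at least $n+3$
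points of $\G$, then $R\cap\G$ is $\G_1$, $\G_2$ or $\G$.
\end{lemma}

\pf
Consider the monodromy of $\G$ as $H$ varies among the hyperplanes which meet
$C$ in $d$ distinct points. Its image in the symmetric group of $\G_k$ is the
whole group, and a small loop around a general point of the dual hypersurface
$C_k^*$ acts on $\G_k$ as a transposition ([ACGH], Chapter III, \S1). By
biduality, $C_1^*$ and $C_2^*$ are distinct irreducible hypersurfaces, and
neither is a hyperplane. So a general member of $C_1^*$ meets $C_2$ in $d_2$
distinct points, and the loop around it acts trivially on $\G_2$. The
conjugates of this loop give all transpositions of $\G_1$, acting trivially on
$\G_2$. The same holds with the indices exchanged, so the monodromy group is
$S_{d_1}\times S_{d_2}$.

The variety of pairs $(H,\Delta)$ with $\Delta$ of a given type is therefore
irreducible. So, for general $H$, a given constructible condition holds either
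for all subsets of that type or for none. We apply this to two conditions:
being linearly independent, and lying on a rational normal curve in $H$.

Each $\G_k$ spans $H$. For $0\leq i\leq n$ we may thus choose $i$ independent
points of $\G_1$ and complete them to a basis with points of $\G_2$. This gives
an independent set of type $(i,n-i)$, and proves (a).

For (b), let $\Delta=R\cap\G$, and suppose that $p\in\Delta\cap\G_k$ and
$q\in\G_k\setminus\Delta$. Replacing $p$ by $q$ preserves the type, so the new
set lies on a rational normal curve $R'\subset H$. As $R$ and $R'$ share at
least $n+2$ points, they coincide. Hence $q\in R$, a contradiction.
\qed

The next lemma is a form of Castelnuovo's lemma in higher degree. Closely
related statements are due to Yanagawa ([Y]) and, in the language of codes, to
Mirandola and Z\'emor ([MZ]). The proof below needs only linear general
position.

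\begin{lemma}\label{castelnuovo}
Let $\G\subset\PP^{n-1}$ be a set of $d\geq n$ points in linear general
position, and let $i\geq2$. Suppose that
$$h_\G(i)\leq d-2\qquad\text{and}\qquad h_\G(i)-h_\G(i-1)\leq n-1 .$$
Then at least $i(n-1)+3$ points of $\G$ lie on a rational normal curve.
\end{lemma}

\pf
Choose a vector representing each point, so that forms give elements of the
algebra $\C^\G$ of functions on $\G$. Let $W\subset\C^\G$ be the
$n$-dimensional space given by the linear forms. Let $\Omega_i$ be the
orthogonal complement of $W^i$ for the pairing $\sum_p f(p)g(p)$. Then
$\dim\Omega_i=d-h_\G(i)\geq2$ and $W\Omega_i\subseteq\Omega_{i-1}$.

Any $i(n-1)+1$ or fewer points of $\G$ impose independent conditions on forms
of degree $i$, since each can be separated from the others by a union of $i$
hyperplanes. Therefore
\begin{equation}\label{support}
\text{each non-zero element of $\Omega_i$ is non-zero at $i(n-1)+2$ or more
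points.}
\end{equation}

By hypothesis, the space $\Omega=\Omega_i$ satisfies
$$\dim W\Omega\leq\dim\Omega+n-1 .$$
Suppose we replace $\Omega$ by the subspace of elements vanishing at one point
of its support. Then $\dim\Omega$ drops by one and $\dim W\Omega$ drops by at
least one, so the inequality persists. Repeating this, we find
$\Omega\subseteq\Omega_i$ with $\dim\Omega=2$ and $\dim W\Omega\leq n+1$.

Let $\Delta$ be the support of this $\Omega$. Some non-zero element of $\Omega$
vanishes at a point of $\Delta$, so $|\Delta|\geq i(n-1)+3$ by (\ref{support}).
In particular $W$ injects into $\C^\Delta$, and we now work in this algebra.
Choose a basis $u,v$ of $\Omega$ with $u$ nowhere zero on $\Delta$, and put
$z=v/u$. Then
$$\dim(W+zW)\leq n+1 .$$
Let $W_l$ be the space of those $w$ for which $w,zw,\dots,z^lw$ all lie in $W$.
Then $W_{l+1}$ is the kernel of the map
$$W_l\longrightarrow (W+zW)/W,\qquad w\longmapsto z^{l+1}w ,$$
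so $\dim W_l\geq n-l$. Pick $w\neq0$ in $W_{n-1}$.

We claim that $w,zw,\dots,z^{n-1}w$ are independent. If not, let $P$ be a
non-zero polynomial of least degree with $P(z)w=0$. Then
$1\leq\deg P\leq n-1$, and we may write $P(T)=(T-c)Q(T)$. The element
$w'=Q(z)w$ of $W$ is non-zero, and $(z-c)w'=0$. So $w'$ vanishes on the support
of $v-cu$, which has more than $n$ points by (\ref{support}). This contradicts
linear general position.

These $n$ elements are thus a basis of $W$. In the corresponding coordinates
each $p\in\Delta$ is the point $(1:z(p):\dots:z(p)^{n-1})$.
\qed

We now lift the rational normal curves to a surface. The device of
differentiating in the coefficients $t_i$ of the hyperplane and forming
$x_k\,\p/\p t_i-x_i\,\p/\p t_k$ is taken from [S] and [C], where it is applied
to equations. Here it is applied to normal vector fields. For irreducible
curves, general lifting theorems of this kind are proved in [CCD].

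\begin{proposition}\label{lifting}
Suppose that $d\geq 2n+1$, and that for general $H$ the set $C\cap H$ lies on a
rational normal curve in $H$. Then $C$ lies on a minimal surface.
\end{proposition}

\pf
Let $H_t$ be the hyperplane $\sum_{i=0}^n t_ix_i=0$. The rational normal curve
$R_t\subset H_t$ through $C\cap H_t$ is unique. As the characteristic is zero,
these curves form a smooth, irreducible family
$$\mathcal R=\{(t,p)\ |\ p\in R_t\}$$
over a dense open set $T\subset\C^{n+1}$. We may assume that $H_t$ meets $C$
transversally at smooth points for all $t\in T$. Let $\pi:\mathcal R\to\PP^n$
be the projection.

Fix $t\in T$, and write $R=R_t$ and $H=H_t$. Differentiating the family with
respect to $t_i$ gives a section $\nu_i$ of the normal bundle $N_{R/\PP^n}$.
Explicitly, if $p(t)\in R_t$ is any local holomorphic section through $p$, then
$\nu_i(p)$ is the class of $\p p/\p t_i$. Consider the sequence
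$$0\longrightarrow N_{R/H}\longrightarrow N_{R/\PP^n}
\stackrel{\rho}{\longrightarrow}\OO_R(1)\longrightarrow0 .$$
Differentiating $\sum t_lx_l(p(t))=0$ gives $\rho(\nu_i)=-x_i$. Hence
$$\sigma_{ik}=x_k\nu_i-x_i\nu_k\ \in\ H^0(R,N_{R/H}(1)) .$$

If $p\in C\cap H$, we may take $p(t)\in C\cap H_t$. So every $\nu_i(p)$ lies in
the line of $N_{R/\PP^n}|_p$ given by the tangent direction of $C$. By
transversality $\rho$ is injective on this line, and so $\sigma_{ik}(p)=0$.
Thus $\sigma_{ik}$ has at least $2n+1$ zeros.

The normal bundle of a rational normal curve of degree $n-1$ in $\PP^{n-1}$ is
$\OO_{\PP^1}(n+1)^{\oplus(n-2)}$. Hence
$N_{R/H}(1)\cong\OO_{\PP^1}(2n)^{\oplus(n-2)}$, and $\sigma_{ik}=0$ for all $i$
and $k$.

It follows that at every $p\in R$ the vectors $\nu_i(p)$ span at most a line.
So the differential of $\pi$ has rank at most $2$ everywhere, and the closure
$S$ of $\pi(\mathcal R)$ is irreducible of dimension at most $2$. It contains
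both $C_1$ and $C_2$, so it is a non-degenerate surface. By Bertini's theorem
$S\cap H_t$ is irreducible and generically reduced for general $t$. As it
contains $R_t$, the degree of $S$ is $n-1$.
\qed

\begin{corollary}\label{growth}
Suppose that $C$ lies on no minimal surface. Then
$$h_\G(i)\geq\min\{in,\ d-1\}\qquad\text{for } 1\leq i\leq 2d_2/n .$$
\end{corollary}

\pf
We have $h_\G(1)=n$. Let $i\geq2$ be the first index in the range at which the
inequality fails, so that $h_\G(i)\leq in-1$ and $h_\G(i)\leq d-2$. Since
$(i-1)n<2d_2\leq d$, we have $h_\G(i-1)\geq(i-1)n$. By
Lemmas~\ref{symmetry}(a) and~\ref{castelnuovo}, a rational normal curve
$R\subset H$ contains at least $i(n-1)+3\geq 2n+1$ points of $\G$.

In particular $d\geq2n+1$, so $\G\not\subset R$ by Proposition~\ref{lifting}.
By Lemma~\ref{symmetry}(b), $R\cap\G=\G_k$ for one index $k$, and
$d_k\geq i(n-1)+3$. Let $l$ be the other index. Since $R$ is cut out by
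quadrics, there is a quadric $Q$ which contains $R$ and no point of $\G_l$. The
multiples of $Q$ vanish on $\G_k$, and therefore
$$h_\G(i)\ \geq\ h_{\G_k}(i)+h_{\G_l}(i-2)\ \geq\
\big(i(n-1)+1\big)+\min\{d_l,\ i-1\}\ =\ in .$$
The last step uses $d_l\geq d_2\geq i$. This contradicts the choice of $i$.
\qed

\subsection{Proof of the Intersection Theorem}

Put
$$j=\Big\lfloor\frac{2d_2}{n}\Big\rfloor\geq2,\qquad
\ep=\begin{cases}1&\text{if } d_1=d_2=nj/2,\\0&\text{otherwise,}\end{cases}$$
$$U=jd-\frac{nj(j+1)}{2}+1+\ep .$$

\begin{theorem}\label{off}
If $C$ lies on no minimal surface, then $I\leq U$.
\end{theorem}

\pf
The equation of $H$ is a non-zerodivisor on the coordinate ring of $C$, so
$h_C(i)-h_C(i-1)\geq h_\G(i)$. For $i\leq j$ we have $in\leq d-1$, except when
$i=j$ and $\ep=1$, in which case $in=d$. So Corollary~\ref{growth} gives
\begin{equation}\label{hilbert}
h_C(j)\geq1+\frac{nj(j+1)}{2}-\ep .
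\end{equation}

Let $\Lambda$ be the space of forms of degree $j$ vanishing on $C_2$, modulo
those vanishing on $C$. Pulling back to the normalization of $C_2$ shows that
$h_{C_2}(j)\leq jd_2+1$. Hence
$$\dim\Lambda=h_C(j)-h_{C_2}(j)\ \geq\ j\Big(\frac{n(j+1)}{2}-d_2\Big)-\ep .$$
The right hand side is positive: if $\ep=0$ because $n(j+1)>2d_2$, and if
$\ep=1$ because it equals $nj/2-1$.

On the other hand, $\Lambda$ injects into the sections of a line bundle of
degree $jd_1$ on the normalization of $C_1$, and these sections all vanish at
the points over $C_1\cap C_2$. Since $\Lambda\neq0$, we get
$$\dim\Lambda\leq jd_1-I+1 .$$
Comparing the two estimates gives $I\leq U$.
\qed

\noindent{\bf Proof of Theorem~\ref{main}.}
By Proposition~\ref{scroll} and Theorem~\ref{off},
\begin{equation}\label{sandwich}
B_n\leq M_n\leq\max\{B_n,U\}.
\end{equation}
Put $\theta=d_2-nj/2$, so that $0\leq\theta<n/2$. Recall that
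$\phi(1,a)=d_2+a(d_1-n+1)$ increases with $a$, and that
$\phi(1,\al_2)\leq B_n$. Expanding, we find
$$U=\phi(1,j)+(j-1)(\theta-1)+\ep .$$
If $n$ is even, then $j=\al_2$. If $n$ is odd, then $j\leq\al_2$, because
$d_2\geq n$ gives $2d_2/n\leq 2(d_2-1)/(n-1)$. There are three cases.

If $\ep=1$, then $\theta=0$, and $U\leq\phi(1,j)\leq B_n$ since $j\geq2$.

If $\ep=0$ and $j<\al_2$, then
$$(j-1)(\theta-1)\leq(j-2)\frac n2+\theta-1=d_2-n-1<d_1-n+1 ,$$
so $U<\phi(1,j+1)\leq B_n$.

If $\ep=0$ and $j=\al_2$, then $U\leq B_n+(\al_2-1)(d_2-1-n\al_2/2)$.

This proves the general inequality. It shows that $M_n=B_n$ whenever
\begin{equation}\label{range}
2d_2\leq n\al_2+2 .
\end{equation}
For $n=4$ we have $\al_2=\lfloor d_2/2\rfloor$, and (\ref{range}) always holds.
For odd $n$ we have $2d_2\leq(n-1)(\al_2+1)$, so (\ref{range}) holds as soon as
$\al_2\geq n-3$. Since $\al_2\geq2$, this covers all degrees for $n=3$ and
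$n=5$.
\qed

\section{Further Results on the Intersection of Two Curves}

\subsection{Extremal pairs in $\PP^4$}

In $\PP^4$ the maximum can also be attained away from the minimal surfaces. The
proof above shows where.

\begin{proposition}
Let $n=4$ and $(d_1,d_2)\neq(4,4)$, and suppose that $I=B_4(d_1,d_2)$. Then
either $C$ lies on an irreducible cubic surface, or both degrees are odd and
$C$ lies on a complete intersection of two quadrics.
\end{proposition}

\pf
Suppose that $C$ lies on no minimal surface, so that $B_4\leq U$. If $d_2$ is
even, then $j=d_2/2$ and $B_4-U=d_2/2-1-\ep$. This is positive unless
$d_1=d_2=4$. So $d_2=2j+1$, $\ep=0$ and $U=j(d_1-1)+1$. If $d_1$ is even, then
$B_4=jd_1>U$. So $d_1$ is odd, and $I=U$.

Equality must then hold in (\ref{hilbert}), and hence $h_C(i)-h_C(i-1)=4i$ for
$1\leq i\leq j$. In particular $h_C(2)=13$, so $C$ lies on two independent
quadrics. These are irreducible, because $C_1$ is irreducible and
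non-degenerate, and so they meet in a surface.
\qed

\noindent{\bf Example.}
The second alternative occurs for all odd $d_k=2a_k+1\geq5$. Let
$S\subset\PP^4$ be a smooth quartic del Pezzo surface, with the usual basis
$L,E_1,\dots,E_5$ of its Picard group. Take the pencils of conics
$$F_1=L-E_1,\qquad F_2=2L-E_2-E_3-E_4-E_5$$
and the lines $\ell_1=E_1$ and $\ell_2=L-E_1-E_2$. Each $|\ell_k+F_k|$ is a
base point free net of twisted cubics. So general members $C_k$ of
$|\ell_k+a_kF_k|$ are irreducible of degree $d_k>4$, hence non-degenerate, and
they meet transversally in
$$2a_1a_2+1=B_4(d_1,d_2)$$
points. An irreducible cubic surface containing $C$ would lie on every quadric
through $S$, because $d>6$. It would then lie in $S$, which is impossible.

\subsection{Higher dimensions}

For $n\geq6$ the same argument gives the exact maximum in the following cases.

\begin{proposition}
We have $M_n(d_1,d_2)=B_n(d_1,d_2)$ if any one of these conditions holds:
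\begin{itemize}
\item[\rm (a)] $d_2\leq n+1$;
\item[\rm (b)] $n$ is even and $d_2\equiv0$ or $1\pmod{n/2}$;
\item[\rm (c)] $n$ is odd and $d_2>(n-1)(n-3)/2$;
\item[\rm (d)] $n=6$, and $d_1$, $d_2$ are not both congruent to $2$ modulo $3$;
\item[\rm (e)] $n=7$, and either $d_2\notin\{9,12\}$ or $3\nmid d_1$.
\end{itemize}
\end{proposition}

\pf
Conditions (a) and (b) imply (\ref{range}) directly, and (c) implies it because
it gives $\al_2\geq n-3$. In the other cases it is enough, by (\ref{sandwich}),
to show that $U\leq\phi(\al_1,1)$ when (\ref{range}) fails.

For $n=6$, (\ref{range}) fails only if $d_2=3j+2$. Then $U=jd_1-(j-1)$, while
$\phi(\al_1,1)=jd_1-(j-1)c$, where $c$ is the remainder of $d_1$ modulo $3$.
Under (d) we have $c\leq1$.

For $n=7$, (\ref{range}) fails only if $d_2=9$ or $12$, and then $U=2d_1-2$ or
$3d_1-5$ respectively. If $3\nmid d_1$, then $3\al_1\geq d_1-2$, so
$\phi(\al_1,1)$ is at least $2d_1-2$ or $3d_1-4$ respectively.
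\qed

\noindent{\bf Example.}
Some exceptions are necessary. Embed $\PP^1\times\PP^1$ in $\PP^8$ by
$\OO(2,2)$, and take general curves of bidegrees $(1,4)$ and $(4,1)$. They have
degree $10$, are non-degenerate, and meet transversally in $17$ points. No two
of these points lie on a common fibre of either ruling, since each ruling has
one of the curves as a section.

For $n=6,7,8$, projection from $8-n$ of these points therefore embeds the
corresponding blow-up as a smooth del Pezzo surface in $\PP^n$. It contains two
non-degenerate curves of degree $n+2$ with $n+9$ common points. In each case
$\al(n+2)=2$, so that $B_n(n+2,n+2)=n+8$, while $U=n+9$. By (\ref{sandwich}),
$$M_n(n+2,n+2)=n+9=B_n(n+2,n+2)+1\qquad\text{for } n=6,7,8 .$$
Thus the upper bound of Theorem~\ref{main} can be attained when it exceeds
$B_n$. We do not determine $M_n(d_1,d_2)$ for all degrees when $n\geq6$.

\section*{References}

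\noindent{\bf [ACGH]} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
{\it Geometry of algebraic curves, Volume I}, Springer (1985).

\noindent{\bf [C]} M. Cook, {\it The connectedness of space curve invariants},
Compositio Math. 111 (1998).

\noindent{\bf [CCD]} L. Chiantini, C. Ciliberto, V. Di Gennaro, {\it The genus
of projective curves}, Duke Math. J. 70 (1993).

\noindent{\bf [CFF]} L. Chiantini, \L. Farnik, G. Favacchio, B. Harbourne,
J. Migliore, T. Szemberg, J. Szpond, {\it Intersection of curves in projective
4 space}, arXiv:2511.15801 (2025).

\noindent{\bf [D]} S. Diaz, {\it Space curves that intersect often}, Pacific J.
Math. 123 (1986).

\noindent{\bf [EH]} D. Eisenbud, J. Harris, {\it On varieties of minimal degree
(a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987).

\noindent{\bf [G]} S. Giuffrida, {\it On the intersection of two curves in
$\PP^3$} (in Italian), Boll. Un. Mat. Ital. D (6) 5 (1986).

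\noindent{\bf [H]} J. Harris, with the collaboration of D. Eisenbud,
{\it Curves in projective space}, Presses de l'Universit\'e de Montr\'eal
(1982).

\noindent{\bf [HM]} R. Hartshorne, R. M. Mir\'o-Roig, {\it On the intersection
of ACM curves in $\PP^3$}, J. Pure Appl. Algebra 219 (2015).

\noindent{\bf [MZ]} D. Mirandola, G. Z\'emor, {\it Critical pairs for the
product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015).

\noindent{\bf [S]} R. Strano, {\it Sulle sezioni iperpiane delle curve}, Rend.
Sem. Mat. Fis. Milano 57 (1987).

\noindent{\bf [Y]} K. Yanagawa, {\it Castelnuovo's lemma and $h$-vectors of
Cohen-Macaulay homogeneous domains}, J. Pure Appl. Algebra 105 (1995).

\end{document}
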